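\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Homology, Dehn filling and the complexity of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least number of tetrahedra needed to triangulate a 3-manifold is hard to bound from below, even for lens spaces. We show that if a closed, orientable, irreducible 3-manifold with finite first homology has a triangulation with $n$ tetrahedra, then the order of that group is at most the Fibonacci number $F_{n+4}$. This is sharp for every $n$, and lowers the growth rate $\sqrt5$ of Matveev and Pervova to the golden ratio. As an application, we prove the conjecture of Matveev and of Jaco and Rubinstein on the complexity of lens spaces for the Fibonacci lens spaces and nearby families, including infinitely many of odd order.
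\end{abstract}

\maketitle

\section{Introduction}

The \emph{complexity} $c(M)$ of a closed 3-manifold is the least number of tetrahedra in a triangulation of $M$. Here a triangulation is any way of obtaining $M$ by gluing the faces of tetrahedra in pairs. For irreducible orientable manifolds other than $S^3$, $\R P^3$ and $L(3,1)$, this agrees with the invariant that Matveev defined using spines~\cite{Matveev}. Upper bounds on $c(M)$ come from constructions, and these are often believed to be optimal. Matching lower bounds are rare.

Lens spaces are the basic test. For coprime $0<q<p$, let $S(p,q)$ be the sum of the partial quotients of the continued fraction of $p/q$. When $p\geq4$, layering tetrahedra along a path in the Farey graph triangulates $L(p,q)$ with $S(p,q)-3$ tetrahedra. Matveev~\cite{Matveev} and Jaco and Rubinstein~\cite{JR:Layered} conjectured that
\begin{equation}\label{Eqn:Conj}
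c(L(p,q))=S(p,q)-3.
\end{equation}

This paper determines exactly how large the first homology of an irreducible rational homology sphere of given complexity can be, and deduces \eqref{Eqn:Conj} for the lens spaces at and near the extreme.

\subsection{Bounding the complexity}

Jaco, Rubinstein and Tillmann proved \eqref{Eqn:Conj} for several infinite families, including $L(2k,1)$ and $L(4k,2k-1)$ \cite{JRT:Lens,JRT:Covers}. Their arguments use cohomology with $\Z/2$ coefficients, so they need $p$ to be even. We know of no earlier infinite family with $p$ odd. Cha showed that $c(L(p,1))$ grows linearly in $p$~\cite{Cha}, and Lackenby and Purcell proved \eqref{Eqn:Conj} in general up to a universal multiplicative constant~\cite{LP}.

The closest result to ours is that of Matveev and Pervova~\cite{MP}; see also \cite{Matveev,PP}. They applied Hadamard's inequality to a presentation matrix for homology. For irreducible $M$ with finite $H_1(M)=H_1(M;\Z)$, their bound reads
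\[ |H_1(M)|\leq 5^{(c(M)+1)/2}. \]
Write $F_1=F_2=1$, $F_3=2,\dots$ for the Fibonacci numbers, and $\vp=(1+\sqrt5)/2$. For the \emph{Fibonacci lens space} $L(F_{n+4},F_{n+2})$, their bound places the complexity between roughly $0.598\,n$ and $n$. We close this gap.

\subsection{Homology and the main theorem}

\begin{theorem}\label{Thm:Main}
Let $M$ be a closed, orientable, irreducible 3-manifold with finite first homology, and let $\TT$ be a triangulation of $M$ with $n$ tetrahedra. Then
\[ |H_1(M)|\leq F_{n+4}. \]
The layered triangulation of $L(F_{n+4},F_{n+2})$ attains equality. For $n\geq2$, no other triangulation does.
\end{theorem}

Our argument has a parallel in the treatment of Dehn filling by Howie, Mathews and Purcell~\cite{HMP}. They compute A-polynomials using one variable for each edge and one equation for each tetrahedron. The equations fall into two groups. Those outside a layered solid torus do not depend on the filling. Those inside form a recursion
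\begin{equation}\label{Eqn:Ptolemy}
\pm\gamma_o\gamma_h+\gamma_p^2-\gamma_s^2=0
\end{equation}
along a path in the Farey graph, and the final fold sets two variables equal.

We divide the linear equations for homology in a similar way, but we do so for an arbitrary triangulation, in which no filling is given in advance. We undo every fold and record it as one extra equation. Layered tetrahedra act on the extra equations by the tropical form of \eqref{Eqn:Ptolemy}, which grows at rate at most $\vp$. The main work is to show that the outside part grows no faster, however many fillings are attached to it. For this we use three orthogonal vectors in each tetrahedron, which are signed analogues of its Neumann--Zagier columns. The symplectic form used in \cite{HMP} plays no role. Cutting along tori made of two triangles also appears in the work of Martelli and Petronio~\cite{MaPe}.

\subsection{Lens spaces}

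\begin{corollary}\label{Cor:Lens}
Equation \eqref{Eqn:Conj} holds whenever $p\geq4$ and $p>F_{S(p,q)}$. In particular $c(L(F_{n+4},F_{n+2}))=n$ for all $n\geq1$.
\end{corollary}

Since $F_k$ is odd unless $3$ divides $k$, this includes infinitely many lens spaces of odd order.

\begin{remark}
We do not prove \eqref{Eqn:Conj} for all lens spaces. The order of homology cannot do so, since it gives only a logarithmic bound for $L(p,1)$. We also make no claim about torsion when $H_1(M)$ is infinite.
\end{remark}

\subsection{Structure of this paper}

In Section~\ref{Sec:Patterns}, we express $|H_1(M)|$ as a determinant and undo the folds. In Section~\ref{Sec:Dehn}, we treat layered tetrahedra and cutting along pairs of faces. Section~\ref{Sec:Blocks} bounds the outside part, and Section~\ref{Sec:Proof} proves Theorem~\ref{Thm:Main}. Section~\ref{Sec:Examples} works through the lens spaces.

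\section{From triangulations to marked patterns}\label{Sec:Patterns}

We need one fact about minimal triangulations. Call a face \emph{conical} if two of its sides are identified so that they run in opposite directions around its boundary. Thus a conical face is a cone or a dunce hat.

\begin{theorem}[Jaco--Rubinstein {\cite[\S\S5--6]{JR:0Eff}}; see also {\cite[\S2]{Burton}}]\label{Thm:JR}
A minimal triangulation of a closed, orientable, irreducible 3-manifold other than $S^3$, $\R P^3$ and $L(3,1)$ has one vertex and no conical face.
\end{theorem}

\subsection{Patterns and rows}

Our operations will leave the class of manifolds, so we work with gluing data. Graphs have \emph{nodes} and \emph{arcs}, and may have loops and multiple arcs. In a 4-valent graph, a \emph{corner} is a pair of half-arcs at the same node. Each half-arc lies in three corners.

\begin{defn}
A \emph{pattern} is a connected 4-valent graph together with, for each arc, a bijection between the three corners at one end and the three corners at the other. The three matched pairs are the \emph{strands} of the arc. Corners and strands join up into closed \emph{walks}.

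A pattern is \emph{cone-free} if no walk crosses an arc in both directions. It is \emph{simple} if no walk crosses an arc more than once.
\end{defn}

A triangulation gives a pattern. The nodes are its tetrahedra, the arcs its faces, the corners the edges of individual tetrahedra, and the walks the edges of the triangulation. The strands record the face pairings.

Orient each walk, and let $W$ be the Euclidean space with the walks as an orthonormal basis. An oriented strand or corner has a \emph{label} in $W$: the walk containing it, with a sign according to whether the orientations agree. The \emph{row} $\rho_f$ of an oriented arc $f$ is the sum of the labels of its three strands.

Number the half-arcs at a node $0,1,2,3$. Let $x_i$ be the label of the corner from $i$ to $0$. Let $a_1,a_2,a_3$ be the labels of the corners from $2$ to $3$, from $3$ to $1$, and from $1$ to $2$. The rows of the arc leaving by $0$ and the arcs entering by $1,2,3$ are
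\begin{equation}\label{Eqn:Rows}
\begin{aligned}
\rho_0&=x_1+x_2+x_3, &\qquad \rho_1&=x_1-a_2+a_3,\\
\rho_2&=x_2-a_3+a_1, & \rho_3&=x_3-a_1+a_2.
\end{aligned}
\end{equation}
Thus $\rho_0=\rho_1+\rho_2+\rho_3$. If there are $n$ nodes, the free abelian group on the $2n$ arcs, modulo these node relations, is free of rank $n+1$. The arcs outside any spanning tree form a basis for it.

\subsection{Marks and the determinant}

For an oriented arc $f$, let $V_f$ be the plane spanned by vectors $e_1,e_2,e_3$, one for each strand, subject to $e_1+e_2+e_3=0$. Normalise determinants by $|\det(e_1,e_2)|=1$. We call the $\pm e_i$ \emph{side vectors}, and the $e_i-e_j$ with $i\neq j$ \emph{fold vectors}. Sending each $e_i$ to the label of its strand turns a vector of $V_f$ into a vector of $W$, well defined modulo $\rho_f$.

\begin{defn}
A \emph{mark} is an arc $f$ together with a vector in $V_f$. A \emph{marked pattern} $\PP$ is a pattern with a finite list of marks, of which several may lie on one arc.

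Form the matrix whose rows are the marks and the rows of the arcs outside a spanning tree. Let $D(\PP)$ be the absolute value of its determinant if it is square, and $0$ otherwise.
\end{defn}

This does not depend on the tree. If $D(\PP)\neq0$, then any set of arcs whose removal leaves the graph connected has linearly independent rows.

\begin{lemma}\label{Lem:Homology}
Let $\TT$ be a one-vertex triangulation of a closed oriented 3-manifold $M$ with finite first homology, and let $\PP$ be its pattern, with no marks. Then $|H_1(M)|=D(\PP)$. If $\TT$ has no conical face, then $\PP$ is cone-free.
\end{lemma}

\begin{proof}
As $\chi(M)=0$, there are $n+1$ edges, and they generate $H_1(M)$. Orient edges and faces dually to walks and arcs. Then $\rho_f$ is the boundary of the face $f$, so our matrix is a square presentation matrix for $H_1(M)$. The direction in which a walk crosses $f$ is the sign of the corresponding side in that boundary.
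\end{proof}

\subsection{Undoing the folds}

\begin{lemma}\label{Lem:Unfold}
Every cone-free pattern $\PP$ has the same determinant as a simple marked pattern on the same graph, all of whose marks are fold vectors.
\end{lemma}

\begin{proof}
Suppose a walk $y$ crosses $f$ along strands $1$ and $2$. It does so in the same direction. Exchange the far ends of these two strands, and continue to name strands by their near ends. Then $y$ splits into two walks $y'$ and $y''$, one through each strand. Add the mark $e_1-e_2$ on $f$, whose row is $\pm(y'-y'')$.

In the new matrix, add column $y''$ to column $y'$. This column becomes the old column $y$, with a zero in the new row. Expanding along the new row recovers the old determinant. The new pattern is cone-free and has one more walk, so after finitely many steps we reach a simple pattern.
\end{proof}

\subsection{Three orthogonal vectors}

Consider a node of a simple pattern. The three labels in each row of \eqref{Eqn:Rows} belong to distinct walks. So the only possible coincidences among the six labels are $a_i=\pm x_i$. Put $\sigma_i=\langle x_i,a_i\rangle\in\{0,\pm1\}$. With indices modulo $3$, define
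\begin{equation}\label{Eqn:Quads}
\begin{aligned}
q_i&=\rho_0-\rho_i=(x_{i+1}+a_{i+1})+(x_{i+2}-a_{i+2}),\\
N_i&=\|q_i\|^2=4+2\sigma_{i+1}-2\sigma_{i+2}.
\end{aligned}
\end{equation}
The vectors $q_1,q_2,q_3$ are mutually orthogonal, because $x_i+a_i$ is orthogonal to $x_i-a_i$. Also $2\rho_0=q_1+q_2+q_3$.

\section{Dehn fillings and layered tetrahedra}\label{Sec:Dehn}

\subsection{Farey moves}

In each plane $V_f$, let $K$ be the convex hull of the six fold vectors and the six vectors $\pm\vp e_i$. Two non-parallel fold vectors have determinant $\pm3$. Checking vertices and sides, we find:
\begin{gather}
\max\{|\det(w,w')| : w,w'\in K\}=2\vp; \label{Eqn:KK}\\
\text{if $|\det(w,u)|\leq3$ for all fold vectors $u$, then $w\in K$.}\label{Eqn:Hexagon}
\end{gather}
Indeed, the inequalities in \eqref{Eqn:Hexagon} define the hexagon spanned by the fold vectors.

A \emph{Farey move} is a linear map between two such planes which, for some numbering of the strands, takes $(e_2,e_3)$ to $\pm(e_2',-e_3')$. It preserves $|\det|$, and its inverse is a Farey move.

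\begin{lemma}\label{Lem:Farey}\
\begin{enumerate}
\item A Farey move takes $K$ into $\vp K$.
\item If $w$ is obtained from a fold vector by $j$ Farey moves, then $|\det(w,u)|\leq F_{j+4}$ for every fold vector $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
A side vector goes to a side vector or a fold vector. A fold vector goes to a side vector, or to the sum of a fold vector and a side vector. Such a sum lies in $(1+\vp^{-1})K=\vp K$. This proves (1).

The \emph{weights} of $w$ are the numbers $|\det(w,e_i)|$. They have the form $(\alpha,\beta,\alpha+\beta)$ with $\alpha\leq\beta$. A move keeps two weights $w_p,w_s$, and replaces the third, $w_o$, by the number $w_h$ with
\[ w_o+w_h=2\max(w_p,w_s). \]
This is the tropical form of \eqref{Eqn:Ptolemy}. The new weights are $(\beta,\alpha+\beta,\alpha+2\beta)$, or $(\alpha,\alpha+\beta,2\alpha+\beta)$, or $(\beta-\alpha,\alpha,\beta)$. We start from $(1,1,2)$. By induction, after $j$ moves the two largest weights are at most $F_{j+2}$ and $F_{j+3}$. Finally, $|\det(w,u)|$ is at most the sum of two of the weights.
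\end{proof}

The same induction shows that equality in (2) requires every move to replace a smallest weight.

\begin{lemma}\label{Lem:OneNode}
A simple pattern with one node has four walks. Its rows are $x_1+x_2+x_3$ and $a_1+x_2-x_3$. A mark on either loop can be moved to the other, by a Farey move, without changing the determinant.
\end{lemma}

\begin{proof}
Let the loops join half-arcs $0,1$ and $2,3$. Then $\rho_0=\rho_1$, so $N_1=0$. By \eqref{Eqn:Quads}, $a_2=-x_2$ and $a_3=x_3$. The walk $x_1$ uses both ends of the first loop but crosses it only once, so it has length one. The same holds for $a_1$. This gives the walks and the rows.

Modulo the rows, both planes are identified with the span of $x_2$ and $x_3$. Two strands of the first loop have labels $x_2,x_3$, and two strands of the second have labels $x_2,-x_3$.
\end{proof}

This node is a layered tetrahedron. It has two pairs of opposite edges identified, and performs a diagonal exchange on a torus made of two triangles.

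\subsection{Cutting along two faces}

Every cut in a connected 4-valent graph has a positive even number of arcs. Suppose two arcs $f,g$ separate the nodes of a simple marked pattern $\PP$ into sets $X$ and $Y$. Each set spans a connected subgraph. A walk crosses the cut an even number of times, so the three walks through $f$ are the three walks through $g$.

Join the two loose half-arcs of $X$, matching strands that lie on the same walk. This gives a simple pattern $\hat X$, and in the same way we obtain $\hat Y$. The planes of $f$, $g$ and the two new arcs are identified with a single plane $V$. Both patterns inherit marks from $\PP$, and we give any marks on $f$ or $g$ to $\hat Y$.

\begin{lemma}\label{Lem:Cut}
Suppose $D(\PP)\neq0$. There are $d\in\{0,1,2\}$, a number $\lambda>0$ and vectors $w_1,\dots,w_d\in V$ such that
\begin{align*}
D(\PP)&=\lambda\, D(\hat Y;w_1,\dots,w_d),\\
D(\hat X;u_1,\dots,u_{2-d})&=\lambda\,|\det(w_1,\dots,w_d,u_1,\dots,u_{2-d})|
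\end{align*}
for all $u_i\in V$. Here the vectors after a semicolon are additional marks on the new arc.
\end{lemma}

\begin{proof}
Use a spanning tree made of $g$ and spanning trees of $X$ and $Y$. The matrix then consists of $\rho_f$, rows belonging to $X$, and rows belonging to $Y$. Suppose $r$ walks lie entirely in $X$. Their columns are independent, and are supported on the rows belonging to $X$.

Perform operations of determinant $\pm1$ on these rows, so that the $r$ columns are supported on an $r\times r$ block. Let $\lambda$ be the absolute value of its determinant. The remaining rows belonging to $X$ now involve only the three walks through $f$. They define vectors $w_1,\dots,w_d\in V$, which are independent because $D(\PP)\neq0$. The matrices of $\PP$ and of $\hat X$ are now both block triangular, and the two formulas follow.
\end{proof}

Thus $X$ affects the rest of the pattern only through at most two extra equations, as a Dehn filling does.

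\section{The outside equations}\label{Sec:Blocks}

\begin{defn}
A \emph{block} is a simple pattern with at least two nodes, in which every cut has at least four arcs.
\end{defn}

A block has no loops, and remains connected when any one node is removed. The goal of this section is the following estimate, in which the number of marks is unrestricted.

\begin{prop}\label{Prop:Block}
If $\PP$ is a marked block with $n$ nodes and all its marks lie in $K$, then
\[ D(\PP)\leq 3\sqrt6\,\vp^{\,n-2}. \]
\end{prop}

Throughout the section we assume $D(\PP)\neq0$. Since $D$ is a convex function of each mark, we may also assume that every mark is a fold vector or $\vp$ times a side vector. Set
\[ Q=35/24. \]

For a subspace $U\subset W$, let $G_U(w_1,\dots,w_j)$ be the Gram determinant of the projections of the $w_i$ to $U^\perp$. It does not increase when $U$ is enlarged. By the Hadamard--Fischer inequality, its value on a union of lists is at most the product of its values on the lists.

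\subsection{Five kinds of tetrahedra}

For a node $\Delta$, let $U_\Delta$ be the span of its rows. Let $Z_\Delta$ be the orthogonal complement of $U_\Delta$ within the span of the labels at $\Delta$. Any three rows at $\Delta$ are independent, since $\Delta$ does not disconnect the graph. So all $N_i$ are positive.

By orthogonality of the $q_i$, any three rows have Gram determinant $g=N_1N_2N_3/4$. The squared distance of a row from the span of two others is $N_iN_j/(N_i+N_j)$ for some $i\neq j$. Let $h$ be the largest of these distances. Running through the values of the $\sigma_i$ in \eqref{Eqn:Quads} gives the five kinds of node in Table~\ref{Tab:Kinds}. The last column is a constant used below.

\begin{table}[ht]
\begin{tabular}{cccccc}
\toprule
Kind & Number of walks & $\{N_1,N_2,N_3\}$ & $g$ & $h$ & $\ve$\\
\midrule
I & 6 & $\{4,4,4\}$ & 16 & $2$ & $1$\\
II & 5 & $\{2,4,6\}$ & 12 & $12/5$ & $38/35$\\
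III & 4 & $\{2,4,6\}$ & 12 & $12/5$ & $1$\\
IV & 4 & $\{2,2,8\}$ & 8 & $8/5$ & $48/35$\\
V & 3 & $\{4,4,4\}$ & 16 & $2$ & $1$\\
\bottomrule
\end{tabular}
\medskip
\caption{The nodes of a block.}\label{Tab:Kinds}
\end{table}

\begin{lemma}\label{Lem:Local}
Let $\Delta$ be a node, and write $G=G_{U_\Delta}$.
\begin{enumerate}
\item If $\Delta$ has kind \textup{I}, then $G=1/2$ on each of its labels, and $G=3/2$ on each fold vector of an arc at $\Delta$.
\item If $\Delta$ has any other kind, then $G(w_1,\dots,w_j)\leq\ve Q^j$ for any $j$ marks on arcs at $\Delta$.
\item For every kind, $G(x_1)+G(x_2)+G(x_3)\leq3/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In kind I the space $Z_\Delta$ has dimension three, and symmetry among the six labels gives the value $1/2$. The vector
\begin{equation}\label{Eqn:c}
c=3x_1-3x_2+a_1+a_2-2a_3
\end{equation}
lies in $Z_\Delta$, and $4(x_1-x_2)=c+\rho_1-\rho_2$. So $G(x_1-x_2)=\|c\|^2/16=3/2$.

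In kind II, solving \eqref{Eqn:Rows} shows that $Z_\Delta$ has coordinates $(u,v)$ in which the five walks take the values $u,u,v,u+v,u-v$, up to sign. The squared norm is $4u^2+3v^2$. The strands of any one arc take the values $u,v,u\pm v$, up to sign. Hence a mark gives a functional $\alpha u+\beta v$, where $\pm(\alpha,\beta)$ is one of
\[ (1,\pm1),\quad(2,\pm1),\quad(1,\pm2),\quad\vp(1,0),\quad\vp(0,1),\quad\vp(1,\pm1). \]
One mark has $G=\alpha^2/4+\beta^2/3\leq19/12=\ve Q$. Two vectors in the list have determinant at most $2\vp^2$ in absolute value. So two marks have
\[ G\leq(2\vp^2)^2/12<2.29<\ve Q^2. \]
Three or more marks have $G=0$. The sum in (3) is $1/4+1/3+7/12=7/6$.

In kinds III and IV we may take $\sigma_1=0$. The line $Z_\Delta$ is spanned by $x_1-a_1-x_3$, by $x_1+a_1-x_2$, or by $x_2-x_3$, according as $(\sigma_2,\sigma_3)$ is $(1,1)$, $(-1,-1)$ or $(1,-1)$. The first two cases have kind III and the last has kind IV. A mark pairs with this vector to give at most $2$ in absolute value. So one mark has $G\leq4/3<Q$ in kind III, and $G\leq2=\ve Q$ in kind IV. Two or more marks have $G=0$, and the sum in (3) is at most $1$.

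In kind V we have $Z_\Delta=0$.
\end{proof}

\subsection{The cost of a fold}

The value $3/2$ in Lemma~\ref{Lem:Local}(1) is slightly too large for our purposes. We improve it using the tetrahedron on the other side of the face.

\begin{lemma}\label{Lem:Fold}
Suppose $n\geq3$, and let $w$ be a mark on an arc joining two nodes $\Delta,\Delta'$ of kind \textup{I}. Then $G_{U_\Delta+U_{\Delta'}}(w)\leq Q$.
\end{lemma}

\begin{proof}
If $w$ is $\vp$ times a side vector, then $G_{U_\Delta}(w)=\vp^2/2<Q$. So take the arc to have row $\rho_0$, and take $w=x_1-x_2$. Up to sign, the other rows $\rho_1',\rho_2',\rho_3'$ of $\Delta'$ are given by \eqref{Eqn:Rows} with the same $x_i$ and with labels $a_i'$ in place of $a_i$. The $a_i'$ belong to three distinct walks, none of which is an $x_j$.

Write $G=G_{U_\Delta}$. The projection of $w$ to $U_\Delta^\perp$ is $c/4$, with $c$ as in \eqref{Eqn:c}. Adjoining a row $r\notin U_\Delta$ to $U_\Delta$ therefore lowers $G(w)=3/2$ by $\langle c,r\rangle^2/(16\,G(r))$. Since $3/2-Q=1/24$, it suffices to find a row $r$ of $\Delta'$ with $\langle c,r\rangle\neq0$ and
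\begin{equation}\label{Eqn:Gain}
\langle c,r\rangle^2\geq\tfrac23\,G(r).
\end{equation}
As $G(r)\leq3$, this holds whenever $|\langle c,r\rangle|\geq2$.

Now $\langle c,a_i'\rangle$ is $\pm1$ if $a_i'$ is $\pm a_1$ or $\pm a_2$, it is $\mp2$ if $a_i'=\pm a_3$, and it is $0$ otherwise. Hence $\langle c,\rho_1'\rangle\geq0$ and $\langle c,\rho_2'\rangle\leq0$.

Suppose $\langle c,\rho_1'\rangle=1$. Then $\rho_1'$ is either $x_1+a_3+y$, for a label $y$ not occurring at $\Delta$, or $x_1-a_1-a_2$. Modulo $U_\Delta$ these are $a_2+y$ and $-(a_1+a_3)$. The latter is a fold vector at $\Delta$. In both cases $G(\rho_1')=3/2$, and \eqref{Eqn:Gain} holds.

Suppose $\langle c,\rho_2'\rangle=-1$. Then $\rho_2'$ is $x_2-a_3+y$ or $x_2+a_1+a_2$. Modulo $U_\Delta$ these are $y-a_1$ and $a_2+a_3$, and again \eqref{Eqn:Gain} holds.

The remaining case is $\langle c,\rho_1'\rangle=\langle c,\rho_2'\rangle=0$. This forces $a_3'=a_3$ and $\{a_1',a_2'\}=\{a_1,a_2\}$. We show that it cannot occur.

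If $a_1'=a_1$, then $\rho_i'=\rho_i$ for all $i$. Distinct arcs of a block have independent rows, so all four arcs at $\Delta$ end at $\Delta'$. Then $n=2$, contrary to hypothesis.

If $a_1'=a_2$, then no $\rho_i'$ equals $\pm\rho_j$ for $i,j\in\{1,2,3\}$. So only one arc joins $\Delta$ to $\Delta'$, and six arcs leave the pair. Each component of the rest of the graph receives at least four of these, so there is only one component. The graph therefore remains connected when we remove the five arcs with rows $\rho_0,\rho_1,\rho_2,\rho_1',\rho_2'$, and these rows must be independent. But
\[ \rho_1'-\rho_1=a_2-a_1=\rho_2'-\rho_2. \qedhere \]
\end{proof}

\subsection{Making room for a filling}

The number of marks is the number of walks minus $n+1$. As we add tetrahedra one at a time, this excess can increase only at a tetrahedron attached along a single face which brings three new walks. The next lemma bounds the cost of such a step.

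\begin{lemma}\label{Lem:Seed}
Suppose the arc with row $\rho_0$ joins $\Delta$ to $\Delta_0$, and that none of the walks $a_1,a_2,a_3$ of $\Delta$ passes through $\Delta_0$. Then $G_{U_{\Delta_0}}(\rho_1,\rho_2)\leq75/16$.
\end{lemma}

\begin{proof}
Write $G=G_{U_{\Delta_0}}$. The relevant Gram matrix is $A+B$. Here $A=\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$ comes from the $a_i$, and $B$ is the Gram matrix of the projections of $x_1,x_2$. Since $x_1+x_2+x_3$ projects to zero,
\[ \operatorname{tr}(A^{-1}B)=\tfrac13\big(G(x_1)+G(x_2)+G(x_3)\big)\leq\tfrac12, \]
by Lemma~\ref{Lem:Local}(3) applied to $\Delta_0$. The eigenvalues of $A^{-1}B$ are nonnegative, so $\det(A+B)\leq3(1+\frac14)^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop:Block}}

Let $U$ be the span of the rows of all arcs. Let $\Omega$ be the Gram determinant of the rows outside a spanning tree, which does not depend on the tree. If the marks are $w_1,\dots,w_s$, then
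\[ D(\PP)^2=\Omega\cdot G_U(w_1,\dots,w_s). \]
We must show that this is at most $54\,\vp^{2(n-2)}$.

If $n=2$, every arc meets the first node, so $\Omega=g$ and $s=\dim Z_\Delta$. Lemma~\ref{Lem:Local} gives $D(\PP)^2\leq16(3/2)^3=54$ in kind I, and $D(\PP)^2\leq g\ve Q^s<28$ in the other kinds. From now on assume $n\geq3$.

\emph{The marks.} If a mark lies on an arc with an end not of kind I, assign it to one such end. Apply Lemma~\ref{Lem:Local}(2) to the marks assigned to each node, and Lemma~\ref{Lem:Fold} to each unassigned mark. This gives
\begin{equation}\label{Eqn:Marks}
D(\PP)^2\leq\Omega\,Q^s\prod_\Delta\ve(\Delta).
\end{equation}

\emph{The rows.} A graph with no cut node can be ordered so that every node but the first has an earlier neighbour, and every node but the last has a later one~\cite{LEC}. Choose such an order $\Delta_1,\dots,\Delta_n$. Let $j_i$ be the number of arcs from $\Delta_i$ to earlier nodes. Then $j_1=0$, $j_n=4$, and $1\leq j_i\leq3$ otherwise.

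For each $i<n$, choose one arc from $\Delta_i$ to a later node. These arcs form a spanning tree. Let $B_i$ be the list of rows of the other $3-j_i$ arcs from $\Delta_i$ to later nodes, and let $B_n$ be empty. By the node relations, $B_1,\dots,B_{i-1}$ span $U_i=U_{\Delta_1}+\dots+U_{\Delta_{i-1}}$. Hence $\Omega=\prod_iG_{U_i}(B_i)$.

Let $\delta_i$ be the number of walks that first appear at $\Delta_i$, minus the length of $B_i$. The matrix of $\PP$ is square, so $\sum_i\delta_i=s$. Therefore
\[ \Omega\,Q^s=\prod_i\kappa_i,\qquad\text{where}\quad\kappa_i=G_{U_i}(B_i)\,Q^{\delta_i}. \]
Suppose $m$ walks pass through $\Delta_i$. A walk that crosses an arc to an earlier node is not new. We bound $\kappa_i$ as follows.
\begin{itemize}
\item If $j_i=0$, then $\kappa_i=gQ^{m-3}$.
\item If $j_i=1$, then $G_{U_i}(B_i)\leq g/3$, since $U_i$ contains a row of $\Delta_i$, of squared norm $3$. Also $\delta_i\leq m-5$. Thus $\kappa_i\leq4$ in kinds II, III and V, and $\kappa_i\leq8/3$ in kind IV. In kind I, either $\delta_i\leq0$ and $\kappa_i\leq16/3$, or $\delta_i=1$ and Lemma~\ref{Lem:Seed} applies. In both cases
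\[ \kappa_i\leq\tfrac{75}{16}\,Q=\tfrac{875}{128}<6.84<\vp^4. \]
\item If $j_i=2$, at most one walk is new, so $\delta_i\leq0$ and $\kappa_i\leq h$.
\item If $j_i\geq3$, no walk is new and $B_i$ is empty, so $\kappa_i=1$.
\end{itemize}

\emph{Reversing the order.} The reverse order is also admissible, and replaces $j_i$ by $4-j_i$. It gives a second factorisation $\Omega Q^s=\prod_i\kappa_i'$. Taking the geometric mean of the two in \eqref{Eqn:Marks},
\[ D(\PP)^2\leq\prod_i\ve(\Delta_i)\sqrt{\kappa_i\kappa_i'}. \]
The bounds above give the following upper bounds on the factors.
\[
\begin{array}{lccccc}
\toprule
\text{Kind} & \mathrm{I} & \mathrm{II} & \mathrm{III} & \mathrm{IV} & \mathrm{V}\\
\midrule
j_i\in\{1,3\} & 2.615 & 2.172 & 2 & 2.240 & 2\\
j_i=2 & 2 & 2.606 & 2.4 & 2.195 & 2\\
j_i\in\{0,4\} & 7.05 & 5.49 & 4.19 & 4.69 & 4\\
\bottomrule
\end{array}
\]
Every entry in the first two rows is less than $\vp^2=2.618\ldots$, and every entry in the last is less than $\sqrt{54}$. Hence $D(\PP)^2\leq54\,\vp^{2(n-2)}$. \qed

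\section{Assembling the pieces}\label{Sec:Proof}

\begin{theorem}\label{Thm:Pattern}
A cone-free pattern $\PP$ with $n$ nodes and no marks has $D(\PP)\leq F_{n+4}$.
\end{theorem}

\begin{proof}
Assume $D(\PP)\neq0$. By Lemma~\ref{Lem:Unfold}, we may replace $\PP$ by a simple pattern whose marks are fold vectors.

Suppose the pattern has a cut with two arcs. Choose a side $X$ of such a cut with as few nodes as possible. Then $\hat X$ has no cut with two arcs, since one side of such a cut would be a smaller choice of $X$. So $\hat X$ is a block or a single node. Use Lemma~\ref{Lem:Cut} to replace the pattern by $\hat Y$ with additional marks, and repeat. The process ends at a block or a single node. We call this last pattern and the successive $\hat X$ the \emph{pieces}. They partition the nodes.

\emph{Case 1: some piece is a block.} We show that all marks can be kept in $K$, at a controlled cost.

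Suppose $\hat X$ is a block with $k$ nodes, and put $t=\sqrt6\,\vp^{k-2}$. By Proposition~\ref{Prop:Block} and Lemma~\ref{Lem:Cut},
\[ \lambda\,|\det(w_1,\dots,w_d,u_1,\dots,u_{2-d})|\leq3t \]
for all fold vectors $u_i$. If $d=0$, take two non-parallel fold vectors to see that $\lambda\leq t$. If $d=1$, then $\lambda w_1\in tK$ by \eqref{Eqn:Hexagon}. If $d=2$, then $\lambda\,w_1\wedge w_2$ is a multiple, of absolute value at most $t$, of the wedge of two fold vectors. In each case the determinant is at most $t$ times that of $\hat Y$ with marks in $K$.

Suppose $\hat X$ is a single node. By Lemma~\ref{Lem:OneNode}, $\lambda=1$ and the $w_i$ are the images of the marks on the loop of $X$ under a Farey move. A single mark lands in $\vp K$, by Lemma~\ref{Lem:Farey}(1). A pair of marks keeps its determinant, so may be replaced by a pair in $K$. Thus the cost is at most $\vp$.

If the last piece is a block with $k$ nodes, its determinant is at most $3\sqrt6\,\vp^{k-2}$. If it is a single node, it carries two marks. Moving them to the same loop, and using \eqref{Eqn:KK}, bounds its determinant by $2\vp\cdot\vp$.

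Put $\theta=\sqrt6/\vp^2<1$. In summary, each node costs a factor $\vp$, each block an additional factor $\theta$, and the last piece a further factor $3$ or $2\vp$. As $3<2\vp$ and there is at least one block,
\[ D(\PP)\leq2\vp\,\theta\,\vp^n=2\sqrt6\,\vp\cdot\vp^{n-2}<8\vp^{n-2}\leq F_{n+4}. \]
The last inequality holds for $n=2$ and $n=3$, and hence for all $n\geq2$ by the Fibonacci recurrence.

\emph{Case 2: every piece is a single node.} Now we transport the marks by Lemma~\ref{Lem:OneNode} and make no replacements. The determinant and the number of marks never change. The last node carries two marks, so we began with exactly two fold vectors.

They are carried to a common arc through disjoint sets of nodes, undergoing one Farey move at each node. After they meet, further moves preserve their determinant. Inverting the moves applied to one of them gives $D(\PP)=|\det(w,u)|$, where $u$ is a fold vector and $w$ is obtained from a fold vector by $j\leq n$ moves. Lemma~\ref{Lem:Farey}(2) finishes the proof.
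\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The manifolds $S^3$, $\R P^3$ and $L(3,1)$ have $|H_1|\leq3<F_{n+4}$. For any other $M$, apply Theorem~\ref{Thm:JR}, Lemma~\ref{Lem:Homology} and Theorem~\ref{Thm:Pattern} to a minimal triangulation. We obtain
\[ |H_1(M)|\leq F_{c(M)+4}\leq F_{n+4}. \]
The fraction $F_{n+4}/F_{n+2}=[2,1,\dots,1]$ has partial quotients summing to $n+3$. So the layered triangulation of $L(F_{n+4},F_{n+2})$ has $n$ tetrahedra, and attains equality.

Now suppose equality holds and $n\geq2$. Then $\TT$ is minimal. The inequality in Case~1 is strict, so we are in Case~2 with $j=n$. That is, each node is crossed by exactly one of the two marks, and they meet only on crossing the last node.

In particular, each time a node is removed, one mark lies on its loop, and the other lies on neither arc of the cut. So both marks begin on loops. Moreover, each newly created arc carries a mark, and so is itself a loop. Hence the graph is a chain of double arcs with a loop at each end.

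By Lemma~\ref{Lem:OneNode}, each tetrahedron is layered on the one before it. Reversing Lemma~\ref{Lem:Unfold} folds the two ends. Thus $\TT$ is a layered triangulation of a lens space. Equality in Lemma~\ref{Lem:Farey}(2) forces every layering to replace a smallest weight, and the final fold is the one giving the sum of the two largest weights. The only choice is between the two equal weights in $(1,1,2)$, and these are exchanged by a symmetry of the first fold. This is the layered triangulation of $L(F_{n+4},F_{n+2})$.
\end{proof}

\section{Example: lens spaces near the extreme}\label{Sec:Examples}

\begin{proof}[Proof of Corollary~\ref{Cor:Lens}]
Write $S=S(p,q)$. The layered triangulation gives $c(L(p,q))\leq S-3$ \cite{Matveev,JR:Layered}. A triangulation with at most $S-4$ tetrahedra would give $p\leq F_S$ by Theorem~\ref{Thm:Main}, contrary to hypothesis. For the Fibonacci lens space, $S=n+3$ and $p=F_{S+1}>F_S$.
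\end{proof}

The hypothesis $p>F_S$ leaves room for other continued fractions. For $a,b\geq1$, let
\[ p/q=[\,\underbrace{1,\dots,1}_{a},\,2,\,\underbrace{1,\dots,1}_{b}\,]. \]
Then $S=a+b+2$. The numerator of a continued fraction is an affine function of each partial quotient. With the middle entry equal to $1$ it would be $F_S$, and the coefficient of that entry is $F_{a+1}F_{b+1}$. Hence
\[ p=F_S+F_{a+1}F_{b+1}>F_S, \]
and Corollary~\ref{Cor:Lens} gives $c(L(p,q))=a+b-1$ for all $a,b\geq1$.

\end{document}
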